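\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LC}{\mathcal{L}}
\newcommand{\Gt}{\mathcal{G}_\tau}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gap}{\mathrm{Gap}_{\mathrm{SDP}}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the Size of Reductions to the Approximation Curve\\ of Max-2Lin(2)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An instance of Max-2Lin(2) is a system of equations $x_i+x_j\equiv b \pmod 2$.
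If a fraction $1-\varepsilon$ of them can be satisfied, semidefinite
programming satisfies a fraction $1-\Theta(\sqrt\varepsilon)$. By the recently
announced proof of the Unique Games Conjecture, doing better is NP-hard. It is
open whether doing better takes exponential time. A reduction showing this must
have a polynomial blow-up whose exponent is independent of $\varepsilon$.

We prove that no local reduction from Label Cover has this property. Local
reductions generalise gadget reductions: each new variable may encode any
function of any constant number of labels, and may be shared between gadgets.
We show that a local reduction of size $n^t$ with completeness $1-\varepsilon$
has soundness at least $1-O(t\,\varepsilon\log(1/\varepsilon))$. So for every
fixed $t$, the linear curve given by the known gadgets is optimal up to a
logarithmic factor, and reaching the semidefinite curve requires
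$t\ge\varepsilon^{-1/2+o(1)}$. The same bound holds for Unique Games over any
alphabet. For Balanced Separator we obtain a bound that does not depend on the
size of the reduction at all.

The main tool is a rounding scheme based on martingale transforms. It loses
$\varepsilon\log(1/\varepsilon)$ where Gaussian and spectral rounding lose
$\sqrt\varepsilon$.
\end{abstract}

\section{Introduction}

In a maximum constraint satisfaction problem (Max-CSP), the task is to assign
values to variables so that as many constraints as possible hold. Its
approximability is described by a curve. For each \emph{completeness} $c$, the
curve gives the smallest \emph{soundness} $s$ for which it is hard to tell
instances of value at least $c$ from instances of value at most $s$. The curve
may depend on what ``hard'' means. This paper studies that dependence for
Max-2Lin(2), and for its special case Max-Cut, when $c$ is close to $1$.

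\subsection{History of the approximation curve}

The algorithm of Goemans and Williamson \cite{GW} finds an assignment of value
$1-(\frac2\pi+o(1))\sqrt\varepsilon$ in an instance of value $1-\varepsilon$.
Khot et al.\ \cite{KKMO} showed that this is optimal under Khot's Unique Games
Conjecture (UGC) \cite{Khot}. Under the same conjecture, O'Donnell and Wu
\cite{OW} determined the whole curve, which is called $\Gap(c)$.

For a long time the unconditional results had a different shape. The gadgets of
Trevisan et al.\ \cite{TSSW} and H{\aa}stad \cite{Has}, H{\aa}stad et al.\
\cite{HHMOW}, Wiman \cite{Wiman} and Martinsson \cite{Mar} all give soundness
$1-a\varepsilon$ for a constant $a$. The best constant, $a\approx1.49$, is due
to Martinsson. Preprints from September 2026 prove UGC, as well as optimal
hardness for Max-Cut \cite{OAI1,OAI2}. By these results, $\Gap(c)$ is the
NP-hardness curve. Our proofs do not use them.

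\subsection{The size of a reduction}

NP-hardness says little about running time. Suppose that a reduction maps
inputs of size $n$ to instances with $N=n^t$ variables, and that the source
problem takes time $2^{\Omega(n)}$. Then the lower bound obtained for the
target problem is $2^{\Omega(N^{1/t})}$. We call $t$ the \emph{exponent} of the
reduction.

By the theorem of Moshkovitz and Raz \cite{MR}, Label Cover and Max-3Lin(2)
have their optimal gaps with exponent $1+o(1)$. Unique Games behaves
differently. The subexponential algorithm of Arora, Barak and Steurer
\cite{ABS} shows that, under the Exponential Time Hypothesis, the exponent in
any proof of UGC must grow as the completeness tends to $1$.

It is not known which of these two behaviours Max-2Lin(2) has. The algorithm of
\cite{ABS} does not decide this, since it uses Cheeger-type rounding and
therefore loses a multiple of $\sqrt\varepsilon$ itself.

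\subsection{Local reductions}

A classical gadget replaces one constraint by a small system of equations, and
its auxiliary variables belong to that gadget alone. We consider a much larger
class of reductions, defined formally in Section~\ref{sec:local}.

A \emph{$K$-local reduction} starts from a Label Cover instance. Each variable
of the new instance has an intended value, which is an arbitrary function of
the labels of at most $K$ vertices. These vertices need not be close to each
other. A gadget involves at most $K$ vertices, and different gadgets may share
variables freely. Completeness is proved one gadget at a time. The constant $K$
may depend on $\varepsilon$ in any way, and we make no assumption about how the
new instance is computed or how soundness is proved.

With constant parameters, the standard tools that are applied to Label Cover
are of this kind. This includes parallel repetition, direct sums, Hadamard and
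long codes, folding and classical gadgets.

\subsection{Our results and comparison to previous results}

Throughout the paper we write
\[
  \omega(\varepsilon)=\varepsilon\ln(e/\varepsilon),\qquad \omega(0)=0 .
\]
This function is increasing and concave on $[0,1]$. We state the main theorem
for Unique Games. Max-2Lin(2) is the case of an alphabet of size two.

\begin{theorem}\label{thm:main}
Let $\delta,\varepsilon\in(0,1)$ and $K,t\ge1$. There are arbitrarily large
Label Cover instances $\LC$ of value at most $\delta$, with alphabets that
depend only on $\delta$, such that the following holds. Every Unique Games
instance that is $K$-local over $\LC$, has completeness $1-\varepsilon$, and
has at most $|\LC|^t$ variables, has value at least
\[
  1-10^6\,t\,\omega(\varepsilon).
\]
\end{theorem}

The bound does not depend on $K$, on $\delta$, or on the alphabet of the unique
game. We have not tried to optimise the constant.

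\begin{corollary}\label{cor:main}
A local reduction from Label Cover to Max-2Lin(2) or Max-Cut with completeness
$1-\varepsilon$ and soundness $1-a\sqrt\varepsilon$ has exponent
\[
  t\ \ge\ \frac{a}{10^6\sqrt\varepsilon\,\ln(e/\varepsilon)} .
\]
In particular, local reductions of bounded exponent cannot prove hardness along
the whole curve $\Gap(c)$.
\end{corollary}

Here a reduction from Label Cover is one that works, for some $\delta>0$, for
the problem of distinguishing value $1$ from value at most $\delta$ over every
fixed alphabet.

Chan's reduction \cite{Chan} followed by Martinsson's gadget \cite{Mar} can be
diluted with satisfiable equations. This gives soundness $1-1.48\varepsilon$
with an exponent that does not depend on $\varepsilon$. So for every large
fixed $t$, the best soundness of a local reduction of exponent $t$ is
$1-\varepsilon^{1-o(1)}$. Up to a logarithmic factor, the linear shape of the
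gadget curve is the correct one for this whole class of reductions.

The closest earlier results concern classical gadgets. H{\aa}stad et al.\
\cite{HHMOW} proved that a gadget from a pairwise independent predicate has
soundness at least about $1-2.54\varepsilon$. Martinsson \cite{Mar} proved the
bound $1-2\varepsilon$ for Hadamard gadgets that are analysed with Wiman's
relaxation. Both arguments treat one constraint at a time. They do not apply
once auxiliary variables are shared or several constraints are combined.

Our method gives a stronger conclusion for Balanced Separator, where the size
of the reduction plays no role.

\begin{theorem}\label{thm:sep}
Let $\delta,\varepsilon\in(0,1)$ and $K\ge1$. There are arbitrarily large Label
Cover instances $\LC$ of value at most $\delta$, with alphabets that depend
only on $\delta$, such that the following holds. Every Balanced Separator
instance that is $K$-local over $\LC$ with completeness $1-\varepsilon$ has a
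cut of edge weight at most $10^6\,\omega(\varepsilon)$ with vertex weight at
least $1/80$ on each side.
\end{theorem}

The Small-Set Expansion Hypothesis implies that Balanced Separator is NP-hard
with gap $\varepsilon$ versus $\Omega(\sqrt\varepsilon)$ \cite{RST}. By
Theorem~\ref{thm:sep}, no local reduction from Label Cover gives this gap, or
even the gap $\varepsilon$ versus $\varepsilon^{0.99}$. The theorem is
consistent with hardness within every constant factor, which is proved for
uniform Sparsest Cut in \cite{OAI3}.

\subsection{The limitations of our results}

We do not decide whether $\Gap(c)$ can be beaten in subexponential time. Our
theorems concern a class of reductions, and they do not give an algorithm for
arbitrary instances. They do not cover reductions whose locality grows with
$n$, or reductions that rely on special structure of the source instance. Such
structure is covered only if it is itself produced by a local reduction, whose
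size then counts towards $t$. Finally, the theorems are informative only for
small $\varepsilon$. They say nothing about the point $c\approx0.844$ that
determines the ratio $0.878$.

\subsection{Outline of proof}

We take $\LC$ from a random CSP. It has small value, but it has consistent
distributions of satisfying assignments on all small sets of variables. This is
the standard setting for Sherali--Adams and sum-of-squares lower bounds
\cite{BGMT,Tul,KMOW}. Completeness says that the functions at the two ends of a
typical constraint disagree with probability at most $\varepsilon$ under these
local distributions. We must turn this into one global assignment.

As in \cite{ABS}, we split the instance into polynomially smaller groups and
recurse. Each function $h$ picks a random node of the CSP, its \emph{centre},
and functions with the same centre form a group. The difficulty is to make two
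functions that disagree with probability $d$ pick the same centre, except with
probability close to $d$. The usual way to sample from a function is to use its
squared Fourier coefficients, and that only gives $\sqrt d$.

Instead we distribute the variance of $h$ along a martingale. Near the
variables of $h$, the CSP looks like a forest. We reveal its trees in random
order, as in the definition of the Shapley value of a variance \cite{Owen}.
Inside a tree we delete constraints in random order, and follow the piece that
carries more than half of the contribution of that tree. Pairwise independence
makes this piece unique. The same uniqueness, for a single constraint,
underlies the bound of \cite{HHMOW}. The difference between the centre
distributions of two functions is then controlled by two martingale transforms.
Burkholder's inequality with $p\approx\ln(1/d)$ bounds these by
$O(\omega(d))$, whatever the number of variables involved.

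\subsection{Organisation of paper}

Section~\ref{sec:prelim} contains definitions and two standard tools.
Section~\ref{sec:csp} describes $\LC$ and its local distributions.
Section~\ref{sec:centre} defines centres and states the main lemma,
Lemma~\ref{lem:main}. Section~\ref{sec:round} gives the rounding scheme and
proves the theorems. The statements of Section~\ref{sec:csp} are proved in
Appendix~\ref{app:csp}, and those of Section~\ref{sec:centre} in
Appendix~\ref{app:centre}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Label Cover, Unique Games and Balanced Separator}

A \emph{Label Cover} instance $\LC$ is a bipartite graph with an alphabet for
each side. Each edge carries a map from the left alphabet to the right
alphabet. A labelling satisfies an edge if this map sends the left label to the
right label. The \emph{value} of $\LC$ is the largest fraction of edges
satisfied by one labelling, and $|\LC|$ is the number of edges.

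A \emph{Unique Games} instance consists of a set of variables, a finite
alphabet $\Sigma$, and a probability distribution over constraints
$h'=\sigma(h)$. Here $h$ and $h'$ are variables and $\sigma$ is a permutation
of $\Sigma$. Its value is the largest weight of constraints satisfied by one
assignment. Max-2Lin(2) is the case $\Sigma=\{1,-1\}$, and in Max-Cut every
constraint is $h'=-h$.

A \emph{Balanced Separator} instance is a graph with a probability distribution
on its edges and a probability distribution $\pi$ on its vertices.

\subsection{Local instances}\label{sec:local}

\begin{definition}
A \emph{$K$-local function} of $\LC$ is a map from the labellings of a set of
at most $K$ vertices, called its \emph{scope}, to $\Sigma$.

A \emph{$K$-local gadget} consists of a set $U$ of at most $K$ vertices and a
distribution over constraints $h'=\sigma(h)$ between $K$-local functions with
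scopes in $U$. It has \emph{completeness $c$} if every labelling of $U$ that
satisfies all edges inside $U$ satisfies constraints of weight at least $c$.
\end{definition}

\begin{definition}
A Unique Games instance is \emph{$K$-local over $\LC$ with completeness $c$} if
a $K$-local function can be attached to each variable so that the distribution
of constraints is a mixture of $K$-local gadgets whose average completeness is
at least $c$.

A Balanced Separator instance is \emph{$K$-local over $\LC$ with completeness
$c$} if a $K$-local function with values in $\{1,-1\}$ can be attached to each
vertex so that, for these functions,
\begin{enumerate}[(a)]
\item the constraints $h'=h$, where $\{h,h'\}$ is a random edge, form a
$K$-local instance with completeness $c$, and
\item the constraints $h'=-h$, where $h,h'\sim\pi$ are independent, form a
$K$-local instance with completeness $1/4$.
\end{enumerate}
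\end{definition}

Condition (b) says that the intended cut is balanced. A \emph{local reduction}
is a map that sends every $\LC$ over a fixed alphabet to a $K$-local instance
over $\LC$, for some constant $K$. We use the same letter for a variable and
its function. Different variables may have the same function.

\subsection{Martingale transforms and correlated sampling}

\begin{theorem}[Burkholder \cite{Bur}]\label{thm:burk}
Let $f$ be a random variable with values in a Euclidean space. Let
$\mathcal F_0\subseteq\dots\subseteq\mathcal F_r$ be $\sigma$-algebras, and put
$\Delta_if=\E[f\mid\mathcal F_i]-\E[f\mid\mathcal F_{i-1}]$. For all $p\ge2$
and all $s_1,\dots,s_r\in\{1,-1\}$,
\[
  \Big\|\sum_{i=1}^r s_i\Delta_if\Big\|_p\le(p-1)\|f\|_p .
\]
\end{theorem}

\begin{proposition}[Correlated sampling \cite{Bro,KT}]\label{prop:corr}
For every finite family of probability distributions $P_h$ on a finite set,
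there are jointly distributed random variables $o_h\sim P_h$ such that
$\Pr[o_h\ne o_{h'}]\le\|P_h-P_{h'}\|_1$ for all $h,h'$.
\end{proposition}

\section{The Label Cover instance and its local distributions}\label{sec:csp}

\subsection{The instance}

Let $q\ge5$ be a prime, and let $V$ be a set of $n$ variables with values in
$\F_q$. A \emph{constraint} consists of distinct variables $(v_i)_{i\in\F_q}$
and shifts $(b_i)_{i\in\F_q}$. It is satisfied by $x\in\F_q^V$ if there is a
polynomial $P$ of degree at most $2$ with $x_{v_i}=P(i)+b_i$ for all $i$. In a
uniformly random solution of one constraint, any three variables are uniform
and independent.

The \emph{factor graph} of a system of constraints joins each constraint to its
variables. We view it as a Label Cover instance $\LC$. A constraint is labelled
by a polynomial $P$ of degree at most $2$, a variable is labelled by a field
element, and the edge to $v_i$ requires $x_{v_i}=P(i)+b_i$.

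For a set $T$ of constraints, $N(T)$ denotes the set of their variables. For
$Z\subseteq V$, $E(Z)$ denotes the set of constraints that have all their
variables in $Z$. A \emph{solution on $Z$} is an assignment to $Z$ that
satisfies $E(Z)$.

\begin{proposition}\label{prop:random}
For every $\delta>0$ there are a prime $q\ge5$ and constants $\Delta,\beta>0$
with the following property. For every $g$ and all large $n$, there is a system
with $\Theta(n)$ constraints on $n$ variables such that
\begin{enumerate}[(a)]
\item $\LC$ has value at most $\delta$,
\item the factor graph has girth greater than $g$ and maximum degree at most
$\Delta$, and
\item $|N(T)|\ge(q-\frac54)|T|$ for every set $T$ of at most $\beta n$
constraints.
\end{enumerate}
\end{proposition}

We fix such a system. The constant $g$ is chosen in Section~\ref{sec:round},
and $n$ is large compared with all constants.

\subsection{Local distributions}

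\begin{definition}
A set $Z\subseteq V$ is \emph{closed} if $|Z|\le\beta n/8$ and
\[
  |N(T)\setminus Z|\ge(q-\tfrac32)|T|
\]
for every set $T$ of at most $\beta n/2$ constraints outside $E(Z)$.
\end{definition}

The empty set is closed by Proposition~\ref{prop:random}(c).

\begin{proposition}\label{prop:closed}
\leavevmode
\begin{enumerate}[(a)]
\item Every $S\subseteq V$ with $|S|\le\beta n/(40q)$ is contained in a closed
set of size at most $5q|S|$.
\item Every closed set has a solution. If $Z$ is closed and $S\subseteq Z$,
then the restriction to $S$ of a uniformly random solution on $Z$ has a
distribution $\mu_S$ that does not depend on $Z$.
\end{enumerate}
\end{proposition}

We write $\Pr_\mu$ for probabilities under these distributions. Every
computation below involves $o(n)$ variables. It therefore takes place inside a
single closed set, where the usual rules for conditional probabilities apply.

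\subsection{Windows}

Fix a closed set $Z$ with $|Z|=o(n)$ and a solution $z$ on $Z$. Variables
outside $Z$ are called \emph{free}. Let $\Gamma$ be the factor graph with the
nodes in $Z$ and $E(Z)$ removed, and substitute $z$ into the remaining
constraints. Since $Z$ is closed, each of these has at most one variable in
$Z$. So in a uniformly random solution of one constraint of $\Gamma$, the free
variables are uniform and \emph{pairwise independent}.

\begin{definition}
A \emph{full tree} is a non-empty subtree of $\Gamma$ that contains, with each
of its constraints, all edges of $\Gamma$ at that constraint. A single free
variable is a full tree. A \emph{window} is a finite family of disjoint full
trees. Its \emph{distribution} is obtained by choosing a uniformly random
solution of each tree independently.
\end{definition}

\begin{definition}
A set $S$ of free variables is \emph{$R$-separated} if no two of its elements
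have distance in $(R,10R]$ in $\Gamma$. Having distance at most $R$ is then an
equivalence relation on $S$. For each class, take its elements, the shortest
paths between them, and all edges of $\Gamma$ at the constraints on these
paths. Let $W_R(S)$ be the family of the resulting subgraphs.
\end{definition}

\begin{proposition}\label{prop:window}
Let $S$ be $R$-separated, where $R\ge\max(1,2|S|)$ and $g\ge30R$.
\begin{enumerate}[(a)]
\item $W_R(S)$ is a window, and all its nodes are within distance $R+1$ of $S$.
\item If $S_0\subseteq S$, then the trees of $W_R(S_0)$ lie in distinct trees
of $W_R(S)$.
\item The distribution of $W_R(S)$, restricted to $S$, is the distribution of
$x_S$ under $\mu$ conditioned on $x_Z=z$.
\end{enumerate}
\end{proposition}

\section{Centres}\label{sec:centre}

In this section we fix a window $W$. Expectations and norms of functions refer
to its distribution. We identify $\Sigma$ with the standard basis of
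$\mathbb R^\Sigma$. A $\Sigma$-valued function $h$ of the variables of $W$ then
has variance
\[
  \Var h=\|h-\E h\|_2^2=1-\sum_{a\in\Sigma}\Pr[h=a]^2 .
\]
Conditioning on a full tree means conditioning on its variables.

\begin{proposition}\label{prop:tree}
Let $C$ and $C'$ be full trees inside one tree of $W$. If they are disjoint,
then the variables of $C$ are independent of those of $C'$. Otherwise they are
conditionally independent given $C\cap C'$.
\end{proposition}

\subsection{Clusters and masses}

Fix an ordering of the trees of $W$ and an ordering of its constraints.

\begin{definition}
The \emph{clusters} of a tree $\tau\in W$ are defined recursively, starting
with $\tau$ itself. If a cluster contains a constraint, then its \emph{pivot}
is its first constraint. Its \emph{children} are the components that remain
when the pivot is deleted, and these are clusters too. A cluster that is a
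single variable has no children, and its pivot is that variable.
\end{definition}

Clusters are full trees, and any two are nested or disjoint. Each node of
$\tau$ is the pivot of exactly one cluster.

\begin{definition}
Let $\Gt$ be the $\sigma$-algebra generated by the trees that come before
$\tau$. The \emph{mass} and the \emph{excess} of a cluster $C$ of $\tau$ are
\[
  m_h(C)=\big\|\E[h\mid\Gt,C]-\E[h\mid\Gt]\big\|_2^2,\qquad
  e_h(C)=\max\big(0,\ m_h(C)-\tfrac12m_h(\tau)\big).
\]
The cluster $C$ is \emph{heavy for $h$} if $e_h(C)>0$.
\end{definition}

Mass is monotone under inclusion, and $\sum_\tau m_h(\tau)=\Var h$ because
martingale differences are orthogonal.

The function $\E[h\mid\Gt,C]-\E[h\mid\Gt]$ is the orthogonal projection of $h$
onto the functions of $(\Gt,C)$ that have mean zero given $\Gt$. For disjoint
clusters $C,C'$ of $\tau$, these two subspaces are orthogonal by
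Proposition~\ref{prop:tree}. Both lie in the corresponding subspace for $\tau$.
Hence $m_h(C)+m_h(C')\le m_h(\tau)$, so \emph{the heavy clusters of $\tau$ form
a chain}.

\subsection{Centre weights}

\begin{definition}
If $o$ is the pivot of the cluster $C$, let
\[
  a_h(o)=e_h(C)-\sum_{C'\text{ child of }C}e_h(C').
\]
The \emph{centre weight} $p^W_h(o)$ is the average of $a_h(o)$ over independent
uniformly random orderings of the trees and of the constraints. It is zero for
nodes outside $W$.
\end{definition}

At most one child of a cluster is heavy, so $a_h\ge0$. The sum of $a_h$ over
$\tau$ telescopes to $e_h(\tau)=m_h(\tau)/2$. Therefore
\begin{equation}\label{eq:total}
  \sum_o p^W_h(o)=\tfrac12\Var h .
\end{equation}
A permutation of $\Sigma$ is an isometry of $\mathbb R^\Sigma$, so $h$ and
$\sigma(h)$ have the same centre weights.

The first lemma lets us compare two functions in a common window.

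\begin{lemma}\label{lem:intrinsic}
Suppose that the trees of $W$ lie in distinct trees of a window $W'$. If $h$ is
a function of the variables of $W$, then $p^{W'}_h=p^W_h$.
\end{lemma}

The second is the main lemma. Its bound does not depend on $W$ or $\Sigma$.

\begin{lemma}\label{lem:main}
For all $\Sigma$-valued functions $h,h'$ of the variables of $W$,
\[
  \sum_o\big|p^W_h(o)-p^W_{h'}(o)\big|\ \le\ 36\,\omega\big(\Pr[h\ne h']\big).
\]
\end{lemma}

\section{Rounding local instances}\label{sec:round}

A solution of a constraint determines its polynomial. So a $K$-local function
$h$ of $\LC$ can be viewed as a function of a set $S_h$ of at most $k=qK$
variables. We define it arbitrarily on assignments that violate a constraint in
its scope.

For a gadget on the vertex set $U$, sample from $\mu$ the variables in $U$
together with the variables of the constraints in $U$. This gives a labelling
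of $U$ that satisfies all edges inside $U$. So an instance with completeness
$c$ satisfies
\begin{equation}\label{eq:compl}
  \E_{(h,h',\sigma)}\ \Pr\nolimits_\mu[h'\ne\sigma(h)]\le1-c ,
\end{equation}
where the expectation is over its constraints. This is the only way in which we
use completeness.

Let $J=\lceil2k^2/\varepsilon\rceil$, let
$\mathcal R=\{4k\cdot10^j:0\le j<J\}$, and let $g=30\max\mathcal R$.

\subsection{One round}

A round takes as input a closed set $Z^-$ of size $O(n^{3/4})$, a solution
$z^-$ on it, a set $A$ of variables of the local instance, and a probability
distribution $\pi$ on $A$. It has four steps.

\begin{enumerate}
\item Call $v\in V$ \emph{popular} if $\pi(\{h:v\in S_h\})\ge n^{-3/4}$. There
are at most $kn^{3/4}$ popular variables. Choose, by a fixed rule, a closed set
$Z$ of size at most $5q(|Z^-|+kn^{3/4})$ that contains them and $Z^-$. Sample
$z$ from $\mu_Z$ conditioned on $z^-$.
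\item Choose $\theta\in[\frac{15}{16},\frac{31}{32}]$ uniformly. If
$\Pr_\mu[h=a\mid z]>\theta$ for some $a\in\Sigma$, then $h$ is \emph{decided}
and gets the value $a$.
\item Choose $R\in\mathcal R$ uniformly. An undecided $h$ is \emph{discarded}
if $S_h\setminus Z$ is not $R$-separated.
\item For each remaining $h$, normalise its centre weights in the window
$W_R(S_h\setminus Z)$ to a probability distribution. Choose centres $o_h$ from
these distributions by correlated sampling. Variables with the same centre form
a \emph{group}.
\end{enumerate}

Given $z$, an undecided $h$ has variance at least
$1-\max_a\Pr_\mu[h=a\mid z]\ge1/32$. By Proposition~\ref{prop:window}(c) and
\eqref{eq:total}, its centre weights sum to at least $1/64$. So step 4 is well
defined.

\begin{lemma}\label{lem:round}
\leavevmode
\begin{enumerate}[(a)]
\item Every group has $\pi$-measure at most $n^{-1/2}$.
\item Let $h,h'\in A$ and let $\sigma$ be a permutation of $\Sigma$. Condition
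on $z$ and put $D=\Pr_\mu[h'\ne\sigma(h)\mid z]$. Except with probability
$5000\,\omega(D)+\varepsilon$, either $h$ and $h'$ are both decided and their
values satisfy $h'=\sigma(h)$, or they lie in the same group.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $o_h=o$, then $S_h$ contains a free variable within distance $R+1$ of
$o$. The number of such variables is bounded by a constant, and none of them is
popular. So the group has measure $O(n^{-3/4})$.

(b) Replacing $h$ by $\sigma(h)$ does not change its centre weights, so we may
assume that $\sigma$ is the identity.

For each $a\in\Sigma$, the numbers $\Pr_\mu[h=a\mid z]$ and
$\Pr_\mu[h'=a\mid z]$ differ by at most $D$. So $\theta$ lies between them with
probability at most $32D$. Apply this to a most likely value of $h$ and to one
of $h'$. Except with probability $64D$, either both are decided with the same
value or neither is decided.

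Let $S=(S_h\cup S_{h'})\setminus Z$. It contains at most $2k^2$ pairs, and the
intervals $(R,10R]$ for $R\in\mathcal R$ are disjoint. So $S$ is $R$-separated
except with probability $2k^2/J\le\varepsilon$.

Suppose that neither function is decided and that $S$ is $R$-separated. Then
neither is discarded. By Proposition~\ref{prop:window}(b) and
Lemma~\ref{lem:intrinsic}, the centre weights of both can be computed in
$W_R(S)$. In this window $\Pr[h\ne h']=D$, by
Proposition~\ref{prop:window}(c). By Lemma~\ref{lem:main}, the weights differ
by at most $36\,\omega(D)$ in $\ell_1$. Their sums are at least $1/64$, so
after normalisation they differ by at most $2\cdot64\cdot36\,\omega(D)$. By
Proposition~\ref{prop:corr}, the centres differ with probability at most
$4608\,\omega(D)$. The claim follows since $D\le\omega(D)$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
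Run a round with $Z^-=\varnothing$, with $A$ the set of all variables, and with
$\pi$ uniform. Then run a round on each group, with $\pi$ uniform on that
group, starting from the set $Z$ and the solution $z$ of the round that created
it. Continue recursively, with fresh randomness in every round. Discarded
variables get arbitrary values.

There are at most $|\LC|^t\le n^{t+1/4}$ variables. By
Lemma~\ref{lem:round}(a), no group remains after $\lceil2t\rceil+1\le4t$
levels. The number of levels is constant, so all the closed sets have size
$O(n^{3/4})$. The procedure therefore gives a value to every variable.

Fix a constraint $h'=\sigma(h)$, and let $D_0=d=\Pr_\mu[h'\ne\sigma(h)]$. Let
$\mathcal E_r$ be the event that $h$ and $h'$ enter the same round at level
$r$. On this event, let $z_r$ be the solution sampled in that round, and let
$D_r=\Pr_\mu[h'\ne\sigma(h)\mid z_r]$. Outside it, let $D_r=0$.

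The event $\mathcal E_r$ and the closed set of that round are determined by the
earlier levels. Given the earlier levels, $z_r$ is sampled from $\mu$
conditioned on $z_{r-1}$. So the conditional expectation of $D_r$ is $D_{r-1}$
on $\mathcal E_r$, and zero otherwise. By induction, $\E D_r\le d$ for all $r$.

If the constraint is violated in the end, then the exceptional case of
Lemma~\ref{lem:round}(b) occurred at the last level $r$ for which
$\mathcal E_r$ holds. By concavity of $\omega$, this has probability at most
\[
  \sum_{r\le4t}\big(5000\E\omega(D_r)+\varepsilon\big)
  \le4t\big(5000\,\omega(d)+\varepsilon\big).
\]
Now average over the constraints, using \eqref{eq:compl} and concavity again.
The expected weight of the violated constraints is at most
$20004\,t\,\omega(\varepsilon)$.
\end{proof}

Corollary~\ref{cor:main} follows by applying the reduction to $\LC$.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
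Run a single round with $Z^-=\varnothing$ and with the vertex distribution
$\pi$. Treat each discarded vertex as a group of its own. Such a vertex has a
free variable, so its measure is below $n^{-3/4}$. Give each group an
independent uniformly random sign, and let $B$ be the set of vertices with
value $1$. By Lemma~\ref{lem:round}(b), \eqref{eq:compl} and concavity, the
expected weight of the edges cut by $B$ is at most $5001\,\omega(\varepsilon)$.

Let $h,h'\sim\pi$ be independent, and let $D=\Pr_\mu[h\ne h'\mid z]$. By
\eqref{eq:compl} for the balance condition, $\E D\ge1/4$. If $h$ and $h'$ are
decided with the same value, then $D\le1/8$. So with probability at least
$1/8$, they are not decided with the same value. They lie in the same group
with probability at most $n^{-1/2}$. In all other cases $B$ separates them with
probability at least $1/2$. Hence $X=2\pi(B)(1-\pi(B))$ has expectation at
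least $1/20$.

Since $X\le1/2$, we have $\Pr[X\ge1/40]\ge1/20$. So there is an outcome with
$X\ge1/40$ whose cut has weight at most $20\cdot5001\,\omega(\varepsilon)$.
Both sides of this cut have measure at least $1/80$.
\end{proof}

\section{Conclusions}

We have shown that local reductions of bounded exponent give a curve that is
linear near $c=1$, up to a logarithmic factor. They can reach the square root
behaviour of $\Gap(c)$ only with an exponent that is polynomial in
$1/\varepsilon$.

The main open problem is whether an algorithm lies behind this. Given an
arbitrary instance with $N$ variables and value $1-\varepsilon$, can one find
an assignment of value $1-\varepsilon^{1-o(1)}$ in time $2^{N^\gamma}$, for
every fixed $\gamma>0$? Our rounding uses only distributions on small sets of
variables, and the Sherali--Adams and sum-of-squares hierarchies provide such
distributions for every instance of high value. What is missing in general is a
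substitute for the forest that supplies our martingales.

Two quantitative questions also remain. We do not know whether the factor
$\log(1/\varepsilon)$ can be replaced by a smaller power of the logarithm, or
whether the linear dependence on $t$ is optimal.

\appendix

\section{Properties of the random system}\label{app:csp}

The first two proofs are standard \cite{BGMT,Tul,KMOW}. We include them so that
the parameters can be checked.

\subsection{The proof of Proposition~\ref{prop:random}}

Choose $q$ so large that $a=\lceil\delta q/4\rceil$ satisfies
$q^3/a!\le\delta/8$. Take $m=Mn$ constraints, where $M$ is a large integer,
with all variables and shifts chosen independently and uniformly.

Fix $x\in\F_q^V$. For each constraint the word $(x_{v_i}-b_i)_i$ is uniform. It
agrees with some polynomial of degree at most $2$ in at least $a$ places with
probability at most $q^3\binom qa q^{-a}\le\delta/8$. By the Chernoff bound,
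this happens for more than $\delta m/4$ constraints with probability at most
$e^{-\delta m/24}$. For large $M$, a union bound over $x$ shows that the value
is at most $\delta/2$ with probability $1-o(1)$.

If $s$ constraints violate (c), then at least $5s/4$ of their $qs$ variable
slots repeat an earlier slot. The probability that there is such a set is at
most
\[
  \Big(\frac{em}{s}\Big)^s2^{qs}\Big(\frac{qs}{n}\Big)^{5s/4}
  =\Big(M'\big(s/n\big)^{1/4}\Big)^s ,
\]
where $M'$ depends only on $M$ and $q$. For small $\beta$, the sum over
$1\le s\le\beta n$ is $o(1)$.

The expected number of cycles of length at most $g$ is $O(1)$. Here a repeated
variable in a constraint counts as a cycle of length $2$. By Markov's
inequality, a given constraint contains a variable of degree greater than
$\Delta=10Mq^2$ with probability at most $1/10$. Delete all constraints that
lie on a short cycle or contain such a variable. With probability at least
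$1/2$, at most half of the constraints are deleted. The deletion preserves (c)
and at most doubles the value. \qed

\subsection{The proof of Proposition~\ref{prop:closed}}

(a) Among the sets of at most $\beta n$ constraints, let $T_0$ minimise
\[
  |N(T_0)\cup S|-(q-\tfrac32)|T_0| .
\]
The minimum is at most $|S|$, and by expansion it is at least $|T_0|/4$. So
$|T_0|\le4|S|$, and $Z=N(T_0)\cup S$ has size at most $5q|S|\le\beta n/8$. Let
$T$ be a set of at most $\beta n/2$ constraints outside $E(Z)$. It is disjoint
from $T_0$, and $|T_0\cup T|\le\beta n$. Comparing $T_0$ with $T_0\cup T$ gives
$|N(T)\setminus Z|\ge(q-\frac32)|T|$.

(b) Let $Z$ be closed, and let $T$ be a set of at most $\beta n/2$ constraints
outside $E(Z)$. Call a free variable \emph{private} in $T$ if it occurs in
exactly one constraint of $T$. Counting occurrences shows that
\begin{equation}\label{eq:private}
  \#\{\text{private variables in }T\}\ \ge\ 2|N(T)\setminus Z|-q|T|
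  \ \ge\ (q-3)|T| .
\end{equation}
So if $T$ is non-empty, some constraint has $q-3$ private variables. For any
values of its other three variables, there is exactly one way to set these
$q-3$ so that the constraint holds. Remove this constraint and use induction.
It follows that every assignment to $Z$ has the same positive number of
extensions that satisfy $T$.

A set $Y$ of at most $\beta n/4$ variables has $|E(Y)|\le|Y|$, since otherwise
$|Y|+1$ constraints of $E(Y)$ would violate expansion. So for closed
$Z\subseteq Y$ we may take $T=E(Y)\setminus E(Z)$. With $Z=\varnothing$ this
shows that $Y$ has a solution. In general it shows that a uniformly random
solution on $Y$ restricts to a uniformly random solution on $Z$. For two closed
sets that contain $S$, take $Y$ to be their union. \qed

\subsection{The proof of Proposition~\ref{prop:window}}

The subgraph of a class is connected. It lies within distance $R+1$ of the
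class, and within distance $2R+1$ of any one element of the class. By the girth
bound it is a tree, and it is full by construction. Different classes are more
than $10R$ apart, so their trees are disjoint. This proves (a). The classes of
$S_0$ are the non-empty intersections of $S_0$ with the classes of $S$, which
gives (b).

For (c), consider sets $T$ of at most $\beta n/2$ constraints of $\Gamma$. Let
$\nu_T$ be the distribution of $x_S$ in a uniformly random assignment to the
free variables that satisfies $T$. Suppose that a constraint has $q-3$ private
variables outside $S$. These are determined by its other three variables, which
it does not restrict. So removing this constraint does not change $\nu_T$.

Call $T$ \emph{reduced} if it has no such constraint. Repeated removal turns
any $T$ into a reduced set $T^*$ with $\nu_{T^*}=\nu_T$. A constraint that
belongs to a reduced subset of $T$ is never removed. So $T^*$ is the largest
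reduced subset of $T$.

We claim that every reduced set $T$ is contained in the set $T_W$ of
constraints of $W_R(S)$. By \eqref{eq:private},
$(q-3)|T|\le(q-4)|T|+|S|$, so $|T|\le|S|$. By the girth bound, $T$ spans a
forest in $\Gamma$. Each constraint of $T$ has at least four variables that are
in $Z$, in $S$, or shared with another constraint of $T$. At most one of them
is in $Z$. So from any constraint of $T$ we can walk in two different
directions in the forest, and continue each walk until it reaches $S$. The
constraint therefore lies on a path of length at most $2|T|\le R$ between two
elements of $S$. By the girth bound this is a shortest path, which proves the
claim.

Now take a closed set $Y$ that contains $Z$ and all variables of $W_R(S)$, and
let $T=E(Y)\setminus E(Z)$. The distribution of $x_S$ under $\mu$ given $z$ is
$\nu_T$. Since $T_W\subseteq T$, the claim gives $T^*=T_W^*$. Hence
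$\nu_T=\nu_{T_W}$. \qed

\section{Properties of centre weights}\label{app:centre}

\subsection{The proof of Proposition~\ref{prop:tree}}

Every constraint of $\Gamma$ has uniform marginals. So a uniformly random
solution of a full tree can be sampled outwards from any full subtree. First
sample a uniformly random solution of the subtree. Then repeatedly sample a new
constraint, conditioned on its one variable that already has a value.

Suppose that $C\cap C'$ is non-empty, and sample outwards from it. The branches
that hang from $C\cap C'$ are conditionally independent. Each branch starts
with a constraint, which cannot belong to both $C$ and $C'$. So no branch meets
both of them.

Suppose that $C$ and $C'$ are disjoint. The path between them contains a
constraint that belongs to neither. Deleting it leaves $C$ and $C'$ in
different components. Sample outwards from this constraint. Each of the two
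components is generated from one variable of the constraint and from
independent randomness. These two variables are independent. \qed

\subsection{The proof of Lemma~\ref{lem:intrinsic}}

Uniformly random orderings for $W'$ induce uniformly random orderings for $W$.
So it suffices to compare $a_h$ for fixed orderings. By outward sampling, the
distribution of $W'$ restricts to that of $W$.

A tree of $W'$ that contains no tree of $W$ has mass zero. Now let $\tau\in W$
lie in $\tau'\in W'$. In the earlier trees, all variables on which $h$ depends
are revealed in both windows. So the additional variables of the earlier trees
do not change any of the conditional expectations.

Let $C$ be a cluster of $\tau'$. By Proposition~\ref{prop:tree}, its mass is
zero if it is disjoint from $\tau$. Otherwise, conditioning on $C$ has the same
effect on $h$ as conditioning on $C\cap\tau$. We follow the recursion from
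$\tau'$, and see by induction that $C\cap\tau$ is a cluster of $\tau$ with the
same excess as $C$. There are two cases.

If the pivot of $C$ is outside $\tau$, then exactly one child meets $\tau$, and
it has the same intersection with $\tau$. So the pivot gets weight zero. If the
pivot is in $\tau$, then it is also the pivot of $C\cap\tau$. The children of
$C\cap\tau$ are the intersections of $\tau$ with the children of $C$. So the
pivot gets the same weight in both windows. \qed

\subsection{The proof of Lemma~\ref{lem:main}}

Let $d=\Pr[h\ne h']$. We may assume that $d>0$. By the triangle inequality, it
suffices to bound $\|a_h-a_{h'}\|_1$ for fixed orderings.

A \emph{branch} of $\tau$ is a sequence $B=(C_0,\dots,C_r)$ of clusters in
which $C_0=\tau$, each cluster is a child of the previous one, and $C_r$ is a
single variable. With the convention $m_h(C_{r+1})=e_h(C_{r+1})=0$, put
\[
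  \gamma_i(h)=m_h(C_i)-m_h(C_{i+1}),\qquad
  \Lambda(B)=\sum_{i=0}^r|\gamma_i(h)-\gamma_i(h')| .
\]
Note that $|m_h(C_i)-m_{h'}(C_i)|\le\Lambda(B)$ for every $i$.

\begin{proposition}\label{prop:mart}
For every choice of one branch $B_\tau$ in each tree,
$\sum_\tau\Lambda(B_\tau)\le8\,\omega(d)$.
\end{proposition}

\begin{proof}
Reveal the trees in their order. Within $\tau$, reveal the clusters of $B_\tau$
from the smallest to the largest. This is a single filtration, since the
branches do not depend on the values of the variables. Let $\Delta_j$ be its
martingale difference operators. By Pythagoras' theorem, the numbers
$\gamma_i(h)$ of all the branches are exactly the numbers $\|\Delta_jh\|_2^2$,
and the same holds for $h'$. Each $\Delta_j$ is an orthogonal projection. So
for suitable signs $s_j$,
\[
  \sum_\tau\Lambda(B_\tau)
  =\sum_js_j\big\langle\Delta_j(h+h'),\Delta_j(h-h')\big\rangle
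  =\Big\langle\sum_js_j\Delta_j(h+h'),\ h-h'\Big\rangle .
\]
We have $|h+h'|\le2$ everywhere. Moreover $|h-h'|$ equals $\sqrt2$ with
probability $d$ and is zero otherwise. By H\"older's inequality and
Theorem~\ref{thm:burk}, the last expression is at most
\[
  2(p-1)\cdot\sqrt2\,d^{1-1/p}
\]
for every $p\ge2$. Take $p=2+\ln(1/d)$. Then $p-1=\ln(e/d)$ and
$d^{-1/p}\le e$, and $2\sqrt2\,e<8$.
\end{proof}

\begin{proposition}\label{prop:onetree}
Let $B$ and $B'$ be branches of $\tau$ that contain all the heavy clusters of
$h$ and of $h'$, respectively. Then
\[
  \sum_{o\in\tau}|a_h(o)-a_{h'}(o)|\le\tfrac32\Lambda(B)+3\Lambda(B') .
\]
\end{proposition}

\begin{proof}
Write $B=(C_0,\dots,C_r)$. For $f\in\{h,h'\}$, let $a^B_f$ be the vector that
has the entry $e_f(C_i)-e_f(C_{i+1})$ at the pivot of $C_i$, and is zero
elsewhere. On $\tau$ we have $a_h=a^B_h$.

We first compare $a^B_h$ with $a^B_{h'}$. Both vectors have the form
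$(e_i-e_{i+1})_i$, where
\[
  e_i=\max\Big(0,\sum_{j\ge i}\gamma_j-\lambda\Big),
\]
with $\gamma_j=\gamma_j(f)\ge0$ and $\lambda=m_f(\tau)/2\ge0$. Regard the
$\gamma_j$ and $\lambda$ as independent non-negative parameters. Suppose that
one $\gamma_j$ is increased by $u$, or that $\lambda$ is decreased by $u$. Then
the $e_i$ increase by amounts $u_i$ with
$u\ge u_0\ge u_1\ge\dots\ge u_{r+1}=0$. So the vector changes by
$\sum_i(u_i-u_{i+1})\le u$ in $\ell_1$. Changing the parameters one at a time
gives
\[
  \|a^B_h-a^B_{h'}\|_1\le\Lambda(B)+\tfrac12|m_h(\tau)-m_{h'}(\tau)|
  \le\tfrac32\Lambda(B).
\]

We next compare $a^B_{h'}$ with $a_{h'}$ on $\tau$. If $B=B'$ they are equal.
Otherwise let $C$ be the last common cluster of $B$ and $B'$, and let $C'$ be
the next cluster of $B'$. No cluster of $B$ after $C$ is heavy for $h'$. So the
two vectors agree before $C$, and they differ by $e_{h'}(C')$ at the pivot of
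$C$. After $C$, the vector $a^B_{h'}$ vanishes, while $a_{h'}$ has total weight
$e_{h'}(C')$. Their distance is therefore $2e_{h'}(C')$.

Finally, $C'$ is not in $B$, so $e_h(C')=0$. Hence
\[
  e_{h'}(C')\le|m_h(C')-m_{h'}(C')|+\tfrac12|m_h(\tau)-m_{h'}(\tau)|
  \le\tfrac32\Lambda(B') . \qedhere
\]
\end{proof}

The heavy clusters of a function form a chain, so every tree $\tau$ has
branches $B_\tau$ and $B'_\tau$ as in Proposition~\ref{prop:onetree}. Sum over
the trees, and apply Proposition~\ref{prop:mart} once to $(B_\tau)$ and once to
$(B'_\tau)$. This gives
\[
  \|a_h-a_{h'}\|_1\le\big(\tfrac32+3\big)\cdot8\,\omega(d)=36\,\omega(d),
\]
which proves Lemma~\ref{lem:main}. \qed

\end{document}
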